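\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\bk}{\Bbbk}
\newcommand{\sha}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title[Finite real MZVs and rotations of words]
{A short proof that finite real multiple zeta values
generate the whole space $Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yasuda's theorem that the finite real
multiple zeta values span the $\Q$-vector space of all multiple zeta
values. The proof is a telescoping sum over the cyclic rotations of a
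word, and it yields a closed formula modulo products.
\end{abstract}

\maketitle

\section{Introduction}

Kaneko and Zagier \cite{KZ} (see also \cite{K}) attached to every
index $\bk$ a real number $\zeta^\cF(\bk)$, known as the finite real,
or symmetric, multiple zeta value. Those of weight $k$ span a subspace
$Z_k^\cF$ of the space $Z_k$ of multiple zeta values of weight $k$.
Yasuda \cite[Theorem 6.1]{Y} proved that $Z_k^\cF=Z_k$. We give a
short proof of this equality, which is Theorem~\ref{thm:main} below.

We know of three earlier proofs. Yasuda first computes $\zeta^\cF(\bk)$
modulo products and lower depth, by a long calculation with the action
of $\mathrm{GL}_n(\mathbb{Z})$ on generating functions. He then proves
a vanishing theorem in the linearized double shuffle space. Kina
\cite{Kina} gave a shorter proof. It starts from Bouillot's reduction
of multitangent functions \cite{B} and from Hirose's theorem \cite{H2}
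relating these functions to symmetric multiple zeta values. From these
he derives functional equations, among them a cyclic symmetry of the
generating functions, and he solves them by a version of one of
Yasuda's lemmas on differential operators. Seki \cite{S} obtained the
result, for the iterated integral regularization, as a corollary of a
much deeper basis theorem.

Our argument is the following. Write the regularized multiple zeta
values as $Z(w)$, where $w$ is a word in two letters $x,y$, and work
modulo products. Then the finite real multiple zeta values are the
differences
$$
Z(yu)-Z(uy).
$$
Duality exchanges the two letters, so the differences $Z(ux)-Z(xu)$
are finite real multiple zeta values as well. Hence, modulo products
and $Z_k^\cF$, the value $Z(w)$ does not change when $w$ is rotated.
But the sum of the $k$ rotations of $w$ is a linear combination of
shuffle products. Therefore $kZ(w)$ vanishes modulo products and
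$Z_k^\cF$, and an induction on the weight removes the products.

Besides the definition of $\zeta^\cF(\bk)$, the proof uses the two
product formulae, the comparison of the two regularizations, and
duality. It needs no depth filtration, parity theorem, multitangent
function or functional equation. The induction on the weight is the
one used in \cite{Y} and \cite{Kina}. The expression $Z(yu)-Z(uy)$ is
the linear part of the known description of symmetric multiple zeta
values by a conjugate $\Phi^{-1}y\Phi$, where $\Phi$ is the Drinfel'd
associator \cite{J}, \cite{H1}. The identities for words in Section 4
are classical (see \cite{R}). What we believe to be new is the use of
duality to obtain invariance under all rotations, together with the
resulting formula, Proposition~\ref{prop:main}.

We end with two supplements, which are not used in the proof of
Theorem~\ref{thm:main}. In \S\ref{sec:variant} we deduce, following
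Yasuda, the analogue for the iterated integral regularization.
Yasuda's proof, unlike Kina's and the one above, needs only the
regularized double shuffle relations. In \S\ref{sec:ds} we show that
the rotation argument can also be carried out under this restriction.

\section{Notation}

\subsection{Notation for indices and words}

An index is a finite sequence $\bk=(k_1,\ldots,k_n)$ of positive
integers. It has weight $k_1+\cdots+k_n$ and depth $n$, and it is
admissible if $n=0$ or $k_n\ge2$. We identify $\bk$ with the word
$$
yx^{k_1-1}\cdots yx^{k_n-1}
$$
in $\frH=\Q\langle x,y\rangle$. (In \cite{IKZ} indices and words are
written in the opposite order.) Thus the indices of weight $k\ge1$ are
the words of length $k$ which begin with $y$.

For a word $w$, let $|w|$ be its length, $\overline{w}$ its reversal,
and $w^\dagger$ the word obtained from $\overline{w}$ by exchanging
$x$ and $y$. The shuffle product on $\frH$ is given by
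$1\sha w=w\sha1=w$ and
$$
au\sha bv=a(u\sha bv)+b(au\sha v)
$$
for letters $a,b$ and words $u,v$. Both $w\mapsto\overline{w}$ and
$w\mapsto w^\dagger$ are automorphisms of the commutative algebra
$(\frH,\sha)$.

\subsection{Multiple zeta values}

For an index $\bk$ and a positive integer $M$, put
$$
\zeta_M(\bk)=\sum_{0<m_1<\cdots<m_n<M}
\frac{1}{m_1^{k_1}\cdots m_n^{k_n}}.
$$
The multiple zeta values are the limits
$\zeta(\bk)=\lim_{M\to\infty}\zeta_M(\bk)$ for admissible $\bk$.
Let $Z_k$ be the $\Q$-span of those of weight $k$, so that $Z_0=\Q$,
$Z_1=0$ and $Z_2=\Q\zeta(2)$. The products span the subspace
$$
Z_{k,+}=\sum_{0<i<k}Z_i\cdot Z_{k-i}\subset Z_k .
$$

We recall three standard facts. First, there is a unique $\Q$-algebra
homomorphism $Z:(\frH,\sha)\to\R$ such that $Z(x)=Z(y)=0$ and
$Z(\bk)=\zeta(\bk)$ for admissible $\bk$. It sends the words of length
$k$ into $Z_k$ (see \cite{IKZ}).

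Second, the duality relation
\begin{equation}\label{eq:dual}
Z(w^\dagger)=Z(w)
\end{equation}
holds for every word $w$. For admissible words this is the substitution
$t\mapsto1-t$ in the iterated integral \cite{Z}. The general case
follows from the uniqueness of $Z$.

Third, for an index $\bk$ of weight $k$ and depth $n$ there is a
polynomial $\zeta^*(\bk;T)=\sum_{j=0}^n c_jT^j/j!$ with
$c_j\in Z_{k-j}$ such that
$$
\zeta_M(\bk)=\zeta^*(\bk;\log M+\gamma)+O(M^{-1}\log^J M)
$$
for some $J$, where $\gamma$ is Euler's constant. We write
$\zeta^*(\bk)=c_0$. The comparison theorem \cite[Theorem 1]{IKZ},
evaluated at $T=0$, states that
\begin{equation}\label{eq:IKZ}
Z(\bk)=\sum_{j=0}^n b_jc_j,
\quad\text{where}\quad
\sum_{j\ge0}b_jt^j=\exp\Bigl(\sum_{m\ge2}\frac{\zeta(m)}{m}(-t)^m\Bigr).
\end{equation}
Here $b_0=1$ and $b_j\in Z_j$. Since $n<k$ unless all entries of $\bk$
are $1$, we get
\begin{equation}\label{eq:reg}
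\zeta^*(\bk)\equiv Z(\bk)\pmod{Z_{k,+}}
\qquad\text{for }\bk\ne(1,\ldots,1).
\end{equation}

\subsection{Finite real multiple zeta values}

The number $\zeta^\cF(\bk)$ has two equivalent definitions
(\cite{KZ}, \cite[\S9]{K}):
\begin{align}
\zeta^\cF(\bk)
&=\lim_{M\to\infty}
\sum_{\substack{0<|m_1|,\ldots,|m_n|<M\\ 1/m_1>\cdots>1/m_n}}
\frac{1}{m_1^{k_1}\cdots m_n^{k_n}}\label{eq:def1}\\
&=\sum_{i=0}^n(-1)^{k_{i+1}+\cdots+k_n}
\zeta^*(k_1,\ldots,k_i)\,\zeta^*(k_n,\ldots,k_{i+1}).\label{eq:def2}
\end{align}
Let $Z_k^\cF$ be the $\Q$-span of the $\zeta^\cF(\bk)$ of weight $k$.
By \eqref{eq:def2} it is contained in $Z_k$. The finite sums in
\eqref{eq:def1} are nested sums over a totally ordered set, so they
multiply by the stuffle rule. Hence
\begin{equation}\label{eq:prod}
Z_i^\cF\cdot Z_j^\cF\subset Z_{i+j}^\cF .
\end{equation}

\section{A key proposition}

For a word $w=a_1\cdots a_k$ with letters $a_j\in\{x,y\}$, we consider
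the rotations
$$
w_j=a_{j+1}\cdots a_k\,a_1\cdots a_j\qquad(0\le j\le k),
$$
so that $w_0=w_k=w$. If $a_j=y$, then $w_{j-1}$ begins with $y$ and so
is an index. If $a_j=x$, then $w_j$ ends with $x$ and so
$w_j^\dagger=(w_j)^\dagger$ is an index.

\begin{prop}\label{prop:main}
For every word $w=a_1\cdots a_k$ of length $k\ge3$, we have
\begin{equation}\label{eq:main}
k\,Z(w)\equiv
\sum_{j:\,a_j=x}j\,\zeta^\cF(w_j^\dagger)
-\sum_{j:\,a_j=y}j\,\zeta^\cF(w_{j-1})
\pmod{Z_{k,+}}.
\end{equation}
\end{prop}

\begin{exam}
For $w=yxyxx$ the formula reads
$$
5\zeta(2,3)\equiv-\zeta^\cF(2,3)+2\zeta^\cF(2,1,2)-3\zeta^\cF(3,2)
+4\zeta^\cF(2,2,1)+5\zeta^\cF(1,2,2).
$$
Modulo $\Q\zeta(2)\zeta(3)$, the five values of $\zeta^\cF$ are
$-10$, $0$, $10$, $\frac{15}2$, $-\frac{15}2$ times $\zeta(5)$. This
agrees with the known evaluation
$\zeta(2,3)=3\zeta(2)\zeta(3)-\frac{11}2\zeta(5)$.
\end{exam}

\begin{rmk}
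For an index $w$ of depth $n$, the formula \eqref{eq:main} expresses
$Z(w)$ by $k$ terms of depth $n$ or $k-n$, with denominator $k$.
The same depths and denominator were found by Kina for the output of
his algorithm \cite[\S3]{Kina}, which also keeps track of the products.
\end{rmk}

\section{Preliminaries for a proof of Proposition \ref{prop:main}}

Let $\frH_+\subset\frH$ be the span of the products $u\sha v$ of
non-empty words. The map $Z$ sends its part of degree $k$ into
$Z_{k,+}$. We include a proof of the following classical lemma.

\begin{lem}\label{lem}
Let $w$ be a word of length $k\ge2$. Then, modulo $\frH_+$,
\begin{enumerate}
\item $\overline{w}\equiv(-1)^{k-1}w$,
\item $w_0+w_1+\cdots+w_{k-1}\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
For any non-empty word $p=a_1\cdots a_m$, put
$S_i=a_i(a_{i-1}\cdots a_1\sha a_{i+1}\cdots a_m)$ for $1\le i\le m$,
and $S_0=S_{m+1}=0$. The definition of $\sha$ gives
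$$
a_i\cdots a_1\sha a_{i+1}\cdots a_m=S_i+S_{i+1}\qquad(0\le i\le m).
$$
The alternating sum of these equalities is
\begin{equation}\label{eq:anti}
\sum_{p=uv}(-1)^{|u|}\,\overline{u}\sha v=0 .
\end{equation}
Those with $0<i<m$ show that $p=S_1\equiv-S_2\equiv S_3\equiv\cdots$.
In other words,
\begin{equation}\label{eq:move}
uav\equiv(-1)^{|u|}\,a(\overline{u}\sha v)\pmod{\frH_+}
\end{equation}
for every letter $a$ and all words $u,v$. Taking $v$ empty, we get (1).

For (2), write $w=ap$ with a letter $a$. The $k$ rotations of $w$ are
the words $vau$ with $p=uv$. By \eqref{eq:move}, their sum is congruent
to $a\sum_{p=uv}(-1)^{|v|}\,u\sha\overline{v}$. The last sum is, up to
sign, the reversal of the left hand side of \eqref{eq:anti}, so it is
zero.
\end{proof}

\section{A proof of Proposition \ref{prop:main}}

Let $k\ge3$. All congruences in this section are modulo $Z_{k,+}$, and
$u$ is any word of length $k-1$.

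\subsection{Step 1}
We show that
\begin{equation}\label{eq:y}
Z(yu)-Z(uy)\equiv\zeta^\cF(yu).
\end{equation}
Suppose that $u\ne y^{k-1}$. If $yu$ is the index $(k_1,\ldots,k_n)$,
then $y\overline{u}$ is the index $(k_n,\ldots,k_1)$. The terms of
\eqref{eq:def2} with $0<i<n$ lie in $Z_{k,+}$. Hence \eqref{eq:reg} and
Lemma~\ref{lem}~(1) give
$$
\zeta^\cF(yu)\equiv Z(yu)+(-1)^kZ(y\overline{u})\equiv Z(yu)-Z(uy).
$$
If $u=y^{k-1}$, the left hand side of \eqref{eq:y} is zero. By
\eqref{eq:def1}, the right hand side is the coefficient of $t^k$ in
$\prod_{m\ge1}(1-t^2/m^2)=\sin(\pi t)/(\pi t)$. This is zero for odd
$k$, and lies in $\Q\zeta(2)^{k/2}\subset Z_{k,+}$ for even $k\ge4$.

\subsection{Step 2}
By the duality \eqref{eq:dual}, and by \eqref{eq:y} applied to
$u^\dagger$,
\begin{equation}\label{eq:x}
Z(ux)-Z(xu)=Z(yu^\dagger)-Z(u^\dagger y)
\equiv\zeta^\cF(yu^\dagger)=\zeta^\cF((ux)^\dagger).
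\end{equation}

\subsection{Step 3}
The word $w_j$ is obtained from $w_{j-1}$ by moving the letter $a_j$
from the beginning to the end. So \eqref{eq:y} and \eqref{eq:x} say that
$$
Z(w_j)-Z(w_{j-1})\equiv
\begin{cases}
\zeta^\cF(w_j^\dagger)&\text{if }a_j=x,\\
-\zeta^\cF(w_{j-1})&\text{if }a_j=y.
\end{cases}
$$
The right hand side of \eqref{eq:main} is therefore congruent to
$$
\sum_{j=1}^k j\bigl(Z(w_j)-Z(w_{j-1})\bigr)
=k\,Z(w)-Z(w_0+\cdots+w_{k-1}),
$$
and the last term lies in $Z_{k,+}$ by Lemma~\ref{lem}~(2).
This proves Proposition~\ref{prop:main}. \qed

\section{The main result}

\begin{thm}[Yasuda]\label{thm:main}
The spaces $Z_k^\cF$ and $Z_k$ coincide for every $k\ge0$.
\end{thm}

\begin{proof}
For $k\le2$ this follows from $\zeta^\cF(\emptyset)=1$, $Z_1=0$ and
$\zeta^\cF(2)=2\zeta(2)$. Let $k\ge3$ and assume the theorem in smaller
weights. Then $Z_{k,+}\subset Z_k^\cF$ by \eqref{eq:prod}, and
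Proposition~\ref{prop:main} gives $Z_k=Z_k^\cF+Z_{k,+}=Z_k^\cF$.
\end{proof}

\subsection{A variant of Theorem \ref{thm:main}}\label{sec:variant}

Define $\zeta^{\cF,\sha}(\bk)$ by replacing $\zeta^*$ with $Z$ in
\eqref{eq:def2}, and let $Z_k^{\cF,\sha}\subset Z_k$ be the span of
these numbers in weight $k$. Kaneko and Zagier showed
(\cite[Theorem 3]{KZ}; see also \cite[\S9]{K}) that, in weight $k\ge2$,
\begin{equation}\label{eq:KZ}
\zeta^{\cF,\sha}(\bk)\equiv\zeta^\cF(\bk)\pmod{\zeta(2)Z_{k-2}}.
\end{equation}
The deduction below follows \cite[\S6.1]{Y}.

\begin{thm}[Yasuda]
The spaces $Z_k^{\cF,\sha}$ and $Z_k$ coincide for every $k\ge0$.
\end{thm}

\begin{proof}
Put
$$
P_\bk(T,T')=\sum_{i=0}^n(-1)^{k_{i+1}+\cdots+k_n}
\zeta^*(k_1,\ldots,k_i;T)\,\zeta^*(k_n,\ldots,k_{i+1};T').
$$
Fix a positive integer $c$ and truncate the sum in \eqref{eq:def1} by
$-cM<m_i<M$ instead. The result is
$P_\bk(T,T+\log c)+O(M^{-1}\log^JM)$ for some $J$, with
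$T=\log M+\gamma$. These sums obey the stuffle rule for every $c$,
hence so do the polynomials $P_\bk(T,T')$. As $P_{(2)}=2\zeta(2)$, we
get $2\zeta(2)P_\bk=\sum_{\bk'}P_{\bk'}$, summed over the stuffles
$\bk'$ of $\bk$ and $(2)$. By \eqref{eq:IKZ}, the $\R$-linear map
$T^i(T')^j\mapsto i!\,j!\,b_ib_j$ sends $P_\bk$ to
$\zeta^{\cF,\sha}(\bk)$. Therefore
$\zeta(2)Z_{k-2}^{\cF,\sha}\subset Z_k^{\cF,\sha}$ for $k\ge2$.

The cases $k=0,1$ of the theorem are trivial. For $k\ge2$,
Theorem~\ref{thm:main}, \eqref{eq:KZ} and induction give
$Z_k=Z_k^{\cF,\sha}+\zeta(2)Z_{k-2}^{\cF,\sha}=Z_k^{\cF,\sha}$.
\end{proof}

\subsection{A version without duality}\label{sec:ds}

Duality was used only in Step 2. One can replace that step by the
stuffle product with an index of depth one. This loses the closed
formula, but it controls the depth.

\begin{prop}\label{prop:ds}
Let $w$ be a word of length $k\ge3$ in which $y$ occurs $n$ times.
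Modulo $Z_{k,+}$, the number $Z(w)$ is a $\Q$-linear combination of
finite real multiple zeta values of weight $k$ and depth $n$ or $n+1$.
\end{prop}

The proof uses only the regularized double shuffle relations, and the
statement can replace Proposition~\ref{prop:main} in the proof of
Theorem~\ref{thm:main}. Completing a sum of insertions to a cyclically
invariant sum, as we do below, is a device from the proof of the parity
result in \cite{IKZ}, which is also used in \cite[\S\S4--5]{Y}.

\begin{proof}
Let $V$ be the quotient of $Z_k$ by $Z_{k,+}$ and the stated values.
For a word $p$ of length $k$, let $\psi(p)\in V$ be the class of $Z(p)$,
and extend $\psi$ linearly. By Lemma~\ref{lem}~(2), it suffices to show
that $\psi$ is constant on the rotations of $w$. By Step 1,
$\psi(yu)=\psi(uy)$ whenever $yu$ has $n$ or $n+1$ letters $y$. This
settles the case $n=k-1$, and the cases $n=0,k$ are trivial. So let
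$1\le n\le k-2$. It remains to prove that $\psi(xu)=\psi(ux)$ for the
words $u$ of length $k-1$ with $n$ letters $y$.

For $m=n,n+1$, consider the polynomial with coefficients in $V$
$$
f_m(t_0,\ldots,t_m)=\sum_{e_0+\cdots+e_m=k-m}
\psi(x^{e_0}yx^{e_1}\cdots yx^{e_m})\,t_0^{e_0}\cdots t_m^{e_m}.
$$
Since $\psi$ vanishes on shuffle products with $x$, we have
$\sum_i\partial f_m/\partial t_i=0$. Thus $f_m$ is invariant under
simultaneous translation of its variables. If a word $pyq$ of length
$k$ has $m$ letters $y$, then \eqref{eq:move} and its reversal give
$$
\psi(pyq)=(-1)^{|p|}\psi\bigl(y(\overline{p}\sha q)\bigr)
=(-1)^{|p|}\psi\bigl((\overline{p}\sha q)y\bigr)=\psi(qyp).
$$
Thus $f_m$ is also invariant under cyclic permutation of its variables.
For $0\le i\le n$, put
$$
g_i=f_{n+1}(t_0,\ldots,t_i,s,t_{i+1},\ldots,t_n),\qquad
h_i=\frac{f_n-f_n|_{t_i=s}}{t_i-s}.
$$
Expand the products $\zeta^*(l)\zeta^*(k_1,\ldots,k_n)$ of weight $k$
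by the stuffle rule, and use \eqref{eq:reg}, which applies because
$n+1<k$. This gives
$$
(g_0+\cdots+g_n)+(h_1+\cdots+h_n)=0
$$
for $t_0=0$, and hence identically by translation invariance. So
$h_0=\sum_{i=0}^n(g_i+h_i)$. With subscripts modulo $n+1$, the
substitution $t_j\mapsto t_{j+1}$ sends $g_i$ to $g_{i+1}$ and $h_i$ to
$h_{i+1}$. It therefore fixes $h_0$, and we obtain
$h_0=h_1=\cdots=h_n$. Setting $s=0$ and comparing coefficients in
$h_0=h_n$, we find $\psi(xu)=\psi(ux)$.
\end{proof}

\end{document}
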